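\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\scal}[2]{\langle #1|#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Cwikel Estimates and Optimal Bounds for Negative Eigenvalues on Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the best constants in the specific Cwikel estimates and in the Cwikel--Lieb--Rozenblum (CLR) inequality on noncommutative tori of dimension $n\geq 26$. The best CLR constant is $2n$. We also find the best constants in the Lieb--Thirring inequalities for $0<\gamma\leq n/26$ and in two Sobolev inequalities for orthonormal families. Constant potentials are extremal, including for $\gamma<1$, where the corresponding Euclidean statement is false. In every dimension $n\geq2$ we obtain the best constant in the CLR bound by the $L_q$-norm of the potential, for all large finite $q$. The results appear to be new for ordinary tori as well.
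\end{abstract}
\maketitle

\section{Introduction}
Let $\Delta$ be the positive Laplacian on $\R^n$, $n\geq3$. The negative eigenvalues of a Schr\"odinger operator $\Delta+V$ satisfy
\begin{equation}\label{eq:LT-Euclid}
 \sum_j|\lambda_j^-(\Delta+V)|^\gamma\leq L_{\gamma,n}\int V_-(x)^{\frac n2+\gamma}\,dx,\qquad \gamma\geq0.
\end{equation}
For $\gamma>0$ this is the Lieb--Thirring (LT) inequality~\cite{LT}. For $\gamma=0$ the left-hand side counts the negative eigenvalues, and~\eqref{eq:LT-Euclid} is the Cwikel--Lieb--Rozenblum (CLR) inequality~\cite{Cw,Li,Ro}. Cwikel deduced it from a weak Schatten class estimate for the operators $f(X)g(-i\nabla)$.

Finding the best constants has been a central problem since~\cite{LT}. Potentials that are constant on large regions give the semiclassical lower bound for $L_{\gamma,n}$. This bound is the true value for $\gamma\geq3/2$ by Laptev--Weidl~\cite{LW}, and it is never the true value for $\gamma<1$ by Helffer--Robert~\cite{HR}. The conjecture of~\cite{LT} on the best constants was recently proved on the line~\cite{RS,OAI} and in the plane for small $\gamma$~\cite{FI}. It has also been settled in sufficiently large dimensions~\cite{CDL}. Less is known for $\gamma=0$. There are upper bounds~\cite{Li,HKRV} and a conjectural value~\cite{GGM}, but we know of no published determination of the best CLR constant for general potentials on $\R^n$ or on $\T^n$, in any dimension $n\geq3$.

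McDonald and Ponge~\cite{MP} proved Cwikel, CLR, LT and Sobolev inequalities on the noncommutative tori $\T^n_\theta$. Let $\tau$ be the normalized trace and $\lambda$ the left-regular representation, and let a dot indicate compression to the elements of trace zero. Their CLR inequality for $p>1$ reads
\begin{equation}\label{eq:MP}
 N^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\leq\Big(\frac{130p}{p-1}\Big)^p\nu_0(n)\,\tau[V_-^p],
 \qquad \nu_0(n):=\sup_{t\geq1}t^{-\frac n2}\#\{k\in\Z^n;\ 0<|k|^2\leq t\}.
\end{equation}
The questions of~\cite{MP} on semiclassical Weyl laws and on $L\log L$-potentials have since been taken up in~\cite{MSZ,Po,LZ}. The best constants have remained unknown, even for $\theta=0$, where explicit LT bounds are due to Ilyin, Laptev and Zelik~\cite{Il,IL,ILZ}.

Constant potentials show that the constant in~\eqref{eq:MP} cannot be smaller than $\nu_0(n)\geq2n$. Our main result is that they are extremal once $n\geq26$. It rests on the sharp Cwikel estimate (Theorem~\ref{thm:Cwikel}),
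\begin{equation}\label{eq:intro-Cwikel}
 \big\|\Delta^{-\frac n{4p}}\lambda(x)\Delta^{-\frac n{4p}}\big\|_{\sL_{p,\infty}}\leq(2n)^{\frac1p}\|x\|_{L_p},\qquad n\geq26,\quad p\geq2.
\end{equation}
This is an equality for $x=1$. It yields the sharp CLR inequality (Theorem~\ref{thm:CLR}),
\begin{equation}\label{eq:intro-CLR}
 N^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\leq2n\,\tau[V_-^p].
\end{equation}
The Schr\"odinger operator itself corresponds to $p=n/2$.

Integrating~\eqref{eq:intro-CLR} over the energy does not give the best LT constants, so we treat these directly. For $p\geq2$, $0<\gamma\leq p$ and $n\geq26\max(1,\gamma)$, we prove (Theorem~\ref{thm:LT})
\begin{equation}\label{eq:intro-LT}
 \sum_j\big|\lambda_j^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\big|^\gamma\leq2n\,\frac{\gamma^\gamma p^p}{(p+\gamma)^{p+\gamma}}\,\tau[V_-^{p+\gamma}].
\end{equation}
The only extremal potential with $V_-\neq0$ is $V=-(1+\gamma/p)$. It follows that the best constant in the Sobolev inequality of~\cite{MP} is $K_n=(2n)^{-2/n}$ (Theorem~\ref{thm:Sobolev}).

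In low dimensions we obtain a sharp bound under stronger integrability (Theorem~\ref{thm:all-n}). For all $n\geq2$ and $p>0$, and all sufficiently large finite $q$,
\begin{equation}\label{eq:intro-all}
 N^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\leq\nu_0(n)\,\|V_-\|_{L_q}^p.
\end{equation}

These results come from an abstract theorem (Theorem~\ref{thm:abstract}), which also applies to spheres. We decouple the lowest eigenspace from the rest of the spectrum. Since constant potentials do not couple the two, the cost on the lowest eigenspace is quadratic in the deviation from the extremal constant. It is absorbed by the convexity of $w\mapsto w^{p+\gamma}$. On the rest of the spectrum we use a non-sharp Cwikel estimate that only involves the large values of the potential.

Several ingredients are borrowed. The non-sharp estimate adapts the method of Rumin~\cite{Ru} and Frank~\cite{Fr}. Splitting off a degenerate lowest level was used for Landau levels by Lieb--Solovej--Yngvason~\cite{LSY}, and on that level we apply Berezin's inequality~\cite{Be}. Turning a non-sharp inequality and a spectral gap into a tight inequality goes back to Rothaus~\cite{Rot}. For the lowest eigenvalue on spheres, the extremality of small constant potentials is due to Dolbeault--Esteban--Laptev~\cite{DEL}.

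We do not solve the problem of the best constants in full. The critical case $q=p=n/2$ is left open for $3\leq n\leq25$, and we prove nothing new about the Euclidean constants. The threshold $26$ is not optimized, but some threshold is needed: for $\theta=0$ and $p=n/2$ the inequality~\eqref{eq:intro-CLR} fails when $n=3,4,5$ (Remark~\ref{rmk:low}).

Section~\ref{sec:NC} collects the background. Section~\ref{sec:threshold} proves the non-sharp Cwikel estimate, and Section~\ref{sec:abstract} the abstract theorem. Section~\ref{sec:Cwikel} checks its hypotheses on $\T^n_\theta$ and derives~\eqref{eq:intro-Cwikel}. The CLR, LT and Sobolev inequalities are proved in Section~\ref{sec:CLR}.

\subsection*{Notation}
The singular values of a compact operator $A$ are $\mu_0(A)\geq\mu_1(A)\geq\cdots$. For $p>1$ we set
\[
 \|A\|_{\sL_{p,\infty}}=\sup_{j\geq0}\,(j+1)^{\frac1p}\mu_j(A),\qquad
 \|A\|'_{\sL_{p,\infty}}=\sup_{N\geq1}N^{\frac1p-1}\sum_{j<N}\mu_j(A),
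\]
so that $\|A\|_{\sL_{p,\infty}}\leq\|A\|'_{\sL_{p,\infty}}$. If $H$ is bounded below and has compact resolvent, then $N^-(H)$ is its number of negative eigenvalues. We list them as $\lambda_0^-(H)\leq\lambda_1^-(H)\leq\cdots$ and complete the list by zeros. Eigenvalues are counted with multiplicity.

\section{Noncommutative Tori}\label{sec:NC}
This section fixes the setting and isolates the property of the Laplacian that we use. Details can be found in~\cite[Sections 2, 3, 6 and 8]{MP}.

\subsection{The algebra and its Laplacian}
Let $\theta$ be a real antisymmetric $n\times n$ matrix. The von Neumann algebra $L_\infty(\T^n_\theta)$ is generated by unitaries $U_1,\dots,U_n$ with $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. It carries a faithful normal tracial state $\tau$, with associated spaces $L_p(\T^n_\theta)$. The unitaries $U^k=U_1^{k_1}\cdots U_n^{k_n}$, $k\in\Z^n$, form an orthonormal basis of $L_2(\T^n_\theta)$, and $\Delta U^k=|k|^2U^k$. Negative powers of $\Delta$ are taken to be zero on the constants. We write $\lambda(x)u=xu$, and we let $\dot L_2(\T^n_\theta)$ be the closed span of the $U^k$ with $k\neq0$.

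We use the following qualitative facts from~\cite{MP}.
\begin{enumerate}
\item[(a)] If $p>1$ and $x\in L_p(\T^n_\theta)$, then $K_x:=\Delta^{-n/4p}\lambda(x)\Delta^{-n/4p}$ is compact, and the map $x\mapsto K_x$ is continuous for the operator norm.
\item[(b)] If $p>1$ and $y,z\in L_{2p}(\T^n_\theta)$, then $A_y:=\lambda(y)\Delta^{-n/4p}$ is compact and $K_{y^*z}=A_y^*A_z$.
\item[(c)] If $p>0$ and $V=V^*\in L_q(\T^n_\theta)$ with $q\geq\max(p,2)$, then the form sums $\Delta^{n/2p}+\lambda(V)$ and $\dot\Delta^{n/2p}+\dot\lambda(V)$ are bounded below and have compact resolvent. The second one acts on $\dot L_2(\T^n_\theta)$.
\end{enumerate}
In case (c), set $T=\dot\Delta^{n/2p}$ and $W_l=\min(V_-,l)$. Then
\begin{equation}\label{eq:truncation}
 \big|\lambda_j^-(T+\dot\lambda(V))\big|\leq\big|\lambda_j^-(T-\dot\lambda(V_-))\big|=\lim_{l\to\infty}\big|\lambda_j^-(T-\dot\lambda(W_l))\big|,
\end{equation}
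and the limit is monotone. This follows from the min-max principle, because $\tau[u^*W_lu]$ increases to $\tau[u^*V_-u]$, uniformly on the unit sphere of each finite-dimensional subspace of the form domain. Thus eigenvalue bounds need only be proved for $T-\dot\lambda(W)$ with $W$ bounded and non-negative.

\subsection{Flat operators}
Let $\sM$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\sH$ be a closed subspace of $L_2(\sM)$. Let $T$ be a selfadjoint operator on $\sH$ with compact resolvent and positive eigenvalues. We call $T$ \emph{flat} if, for every eigenspace $E$ and every orthonormal basis $(\xi_j)$ of $E$,
\begin{equation}\label{eq:flat}
 \sum_j\scal{x\xi_j}{\xi_j}=(\dim E)\,\tau[x]\qquad\forall x\in\sM.
\end{equation}
Since $\scal{xU^k}{U^k}=\tau[x]$, all positive powers of $\dot\Delta$ are flat. Positive multiples of a flat operator are flat, and so are its restrictions to spectral subspaces.

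For $0\leq W\in\sM$, we also write $W$ for the compression to $\sH$ of left multiplication by $W$, and we set $K_W=T^{-1/2}WT^{-1/2}$. Functions of $W$ are always computed in $\sM$. Given $p>1$, we put
\[
 c=1-\frac1p.
\]
By the Birman--Schwinger principle, $N^-(T-W)$ is the number of eigenvalues of $K_W$ that exceed $1$. As $p(1-c)=1$, this gives
\begin{equation}\label{eq:BS}
 N^-(T-W)\leq p\Tr(K_W-c)_+.
\end{equation}

\section{Cwikel Estimates with a Threshold}\label{sec:threshold}
We now bound the right-hand side of~\eqref{eq:BS} by the method of~\cite{Ru,Fr}. What matters later is that values of $W$ below a threshold do not contribute at all.

\begin{proposition}\label{prop:threshold}
Let $p\geq2$. Suppose that $T$ is flat, that $T\geq b>0$, and that $T$ has at most $\nu t^p$ eigenvalues in $(0,t]$ for every $t>0$. Then, for all $0\leq W\in\sM$,
\[
 p\Tr(K_W-c)_+\leq e^3\nu\,\tau\big[W^p\,\car_{\{W>cb\}}\big].
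\]
\end{proposition}
\begin{proof}
Let $f_1,\dots,f_N$ be orthonormal eigenvectors of $K_W$ for its eigenvalues in $(c,\infty)$, and set $u_j=T^{-1/2}f_j$. For $t>0$, write $u_j=u_{j,t}'+u_{j,t}''$ with $u_{j,t}'=\car_{(t,\infty)}(T)u_j$. Then
\begin{equation}\label{eq:layer}
 \Tr(K_W-c)_+=\sum_j\scal{Wu_j}{u_j}-cN,\qquad N=\int_0^\infty\sum_j\|u_{j,t}'\|^2\,dt.
\end{equation}
Let $S(t)=\Tr[T^{-1}\car_{(0,t]}(T)]$. Integration by parts gives
\[
 S(t)\leq\nu t^{p-1}+\nu\int_0^ts^{p-2}\,ds=c^{-1}\nu t^{p-1}.
\]
By the orthonormality of the $f_j$ and by~\eqref{eq:flat},
\begin{equation}\label{eq:low}
 \sum_j\scal{xu_{j,t}''}{u_{j,t}''}\leq S(t)\,\tau[x],\qquad 0\leq x\in\sM.
\end{equation}

Set $\alpha=\frac{p-1}2$ and $\ell(w)=\frac{p+1}{c(p-1)}\,w$, and define
\[
 h_t(w)=\begin{cases}\car_{\{t<b\}}&\text{if }0\leq w\leq cb,\\ \big(1-(t/\ell(w))^\alpha\big)_+&\text{if }w>cb.\end{cases}
\]
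In both cases $w\leq c\int_0^\infty h_t(w)\,dt$. Write $h=h_t(W)$. If $t<b$, then $u_{j,t}''=0$, and so $\scal{hu_j}{u_j}\leq\|u_{j,t}'\|^2$. If $t\geq b$, then $\|h\|<1$, and
\[
 \scal{hu_j}{u_j}\leq\|u_{j,t}'\|^2+\scal{h(1-h)^{-1}u_{j,t}''}{u_{j,t}''}.
\]
Indeed, the difference of the two sides is $\|(1-h)^{1/2}u_{j,t}'-h(1-h)^{-1/2}u_{j,t}''\|^2$.

We sum over $j$, integrate over $t$, and use~\eqref{eq:layer}--\eqref{eq:low}. This gives
\[
 \Tr(K_W-c)_+\leq\nu\int_b^\infty t^{p-1}\,\tau\big[h_t(W)(1-h_t(W))^{-1}\big]\,dt.
\]
For $w\leq cb$ we have $h_t(w)=0$ when $t\geq b$. For $w>cb$ we have
\[
 p\int_0^\infty\frac{t^{p-1}h_t(w)}{1-h_t(w)}\,dt=p\Big(\frac2{p+1}-\frac1p\Big)\ell(w)^p=C_pw^p,
 \qquad C_p:=\Big(\frac p{p-1}\Big)^p\Big(\frac{p+1}{p-1}\Big)^{p-1}.
\]
It remains to show that $C_p\leq e^3$. Set $y=(p-1)^{-1}\in(0,1]$. Using $\log(1+x)\leq x(1+x)^{-1/2}$ and the convexity of $(1+2y)^{-1/2}$, we get
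\[
 \log C_p\leq\sqrt{1+y}+\frac2{\sqrt{1+2y}}\leq1+\frac y2+2-\Big(2-\frac2{\sqrt3}\Big)y\leq3.\qedhere
\]
\end{proof}

\section{Abstract Sharp Inequalities}\label{sec:abstract}
Here we show that constant potentials are extremal whenever the lowest eigenspace of a flat operator dominates the rest of its spectrum.

\subsection{A scalar inequality}
The following lemma says that a power absorbs the cost of decoupling, with room to spare at large values.

\begin{lemma}\label{lem:scalar}
Let $a\geq2$, and let $R>0$ satisfy $R^a\geq512$. For $w\geq0$, set
\[
 \chi(w)=\max\Big(R,\big(1+\tfrac1a\big)w\Big),\qquad
 \varphi(w)=1+a(w-1)+\frac{a(w-1)^2}{\chi(w)-w}.
\]
\begin{enumerate}
\item We have $\varphi(0)<0$, $\varphi(1)=1$, and $\varphi(w)<w^a$ for all $w\neq1$.
\item If $\chi(w)>R$, then $w>1$ and $\varphi(w)<\frac12w^a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $a\log\frac{a+1}{a-1}=2\sum_{j\geq0}(2j+1)^{-1}a^{-2j}$ is decreasing, so
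\begin{equation}\label{eq:nine}
 \Big(1+\frac2{a-1}\Big)^a\leq9.
\end{equation}

Suppose first that $w=1-t$ with $0<t\leq1$. By~\eqref{eq:nine} we have $\chi(w)-w>\frac2{a-1}+t$. Hence
\[
 \varphi(w)<\frac{2-(a+1)t}{2+(a-1)t}\leq(1-t)^a.
\]
The first inequality gives $\varphi(0)<0$. For the second, note that $(1-t)^a(2+(a-1)t)-2+(a+1)t$ vanishes at $t=0$ and has derivative $(a+1)\big[1-(1-t)^{a-1}(1+(a-1)t)\big]\geq0$.

Suppose next that $1<w^a\leq16$. Then $\chi(w)-w\geq(32^{1/a}-1)w>\frac2{a-1}$ by~\eqref{eq:nine}. Taylor's formula gives
\[
 \varphi(w)<1+a(w-1)+\tfrac12a(a-1)(w-1)^2\leq w^a.
\]

Finally, suppose that $y:=w^{a/2}>4$. For fixed $y$, both $a(y^{2/a}-1)$ and $a\sinh(a^{-1}\log y)$ decrease with $a$. Comparing with $a=2$, we get
\[
 a(w-1)\leq2(y-1),\qquad \frac{a(w-1)}{\sqrt w}=2a\sinh\Big(\frac{\log y}a\Big)\leq\frac{2(y-1)}{\sqrt y}.
\]
As $\chi(w)-w\geq w/a$, it follows that
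\begin{equation}\label{eq:large-w}
 \varphi(w)\leq6y-9+\frac4y=y^2-\frac{(y-1)^2(y-4)}y<w^a.
\end{equation}
This proves (1). If $\chi(w)>R$, then $y^2=w^a>512/e>144$. Thus~\eqref{eq:large-w} gives $\varphi(w)<6y<\frac12y^2$, which proves (2).
\end{proof}

\subsection{Splitting off the lowest eigenspace}
Let $p\geq2$ and $g\geq1$. We say that a flat operator $T$ satisfies \emph{Condition} $(\mathrm H_{p,g})$ if there are numbers $m$, $b$, $\nu$ with the following properties.
\begin{itemize}
\item The lowest eigenvalue of $T$ is $1$ and has multiplicity $m$. All other eigenvalues are at least $b$.
\item For every $t>1$ there are at most $\nu t^p$ eigenvalues in $(1,t]$.
\item We have $b^p\geq2^{13g}$ and $2e^{3+2g}\nu\leq m$.
\end{itemize}
We denote by $P$ the orthogonal projection of $\sH$ onto $\ker(T-1)$, and we set $Q=1-P$.

\begin{theorem}\label{thm:abstract}
Let $p\geq2$, let $T$ be flat, and let $0\leq W\in\sM$.
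\begin{enumerate}
\item If $T$ satisfies $(\mathrm H_{p,1})$, then
\begin{equation}\label{eq:abstract-Cwikel}
 N^-(T-W)\leq p\Tr(K_W-c)_+\leq m\,\tau[W^p].
\end{equation}
\item Let $0<\gamma\leq p$, and set $g=\max(1,\gamma)$ and $v=1+\gamma/p$. If $T$ satisfies $(\mathrm H_{p,g})$, then
\begin{equation}\label{eq:abstract-LT}
 \sum_j|\lambda_j^-(T-W)|^\gamma\leq m\Big(\frac\gamma p\Big)^\gamma\tau\big[\psi(W/v)\big]\leq m\,\frac{\gamma^\gamma p^p}{(p+\gamma)^{p+\gamma}}\,\tau[W^{p+\gamma}].
\end{equation}
Here $\psi$ is a Borel function independent of $W$. It satisfies $0\leq\psi(w)\leq w^{p+\gamma}$, and the upper bound is strict for $w\notin\{0,1\}$.
\item If both inequalities in~\eqref{eq:abstract-LT} are equalities, then $W=v\pi$, where $\pi\in\sM$ is a projection such that $\pi\cdot\ran P\subset\ran P$.
\end{enumerate}
\end{theorem}
\begin{proof}
We treat (1) and (2) together, taking $\gamma=0$ and $g=v=1$ in case (1). Set
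\[
 r=p+\gamma,\qquad a=\frac rg,\qquad R=\frac{cb}v,\qquad Z=\frac Wv.
\]

\emph{Step 1: Lemma~\ref{lem:scalar} applies.} We have $a\geq2$, because $p\geq2$ and $\gamma\leq p$. Since $c^p\geq\frac14$ and $a\geq p/g$, we have $(cb)^a\geq(2^{13g}/4)^{1/g}\geq2^{11}$. Moreover $v^a\leq4$. This is trivial if $\gamma=0$. Otherwise, with $x=\gamma/p\in(0,1]$,
\[
 v^a=\big((1+x)^{1+1/x}\big)^{\gamma/g}\leq4.
\]
Therefore $R^a\geq512$. Let $\chi$ and $\varphi$ be the functions of Lemma~\ref{lem:scalar}, and set
\[
 \psi(w)=\varphi(w)_+^g+\tfrac12w^r\,\car_{\{\chi(w)>R\}}.
\]
As $ag=r$, the lemma shows that $\psi(w)\leq w^r$, with equality only for $w=0$ and $w=1$. This already gives the second inequality in~\eqref{eq:abstract-LT}.

\emph{Step 2: Decoupling.} Define elements of $\sM$ by
\[
 Y=v\chi(Z),\qquad X=W+(W-v)^2(Y-W)^{-1}=v+\frac va\big(\varphi(Z)-1\big).
\]
Note that $Y-W$ is positive, invertible, and commutes with $W$. Let $u\in\sH$. Since $Pu\perp Qu$,
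\begin{align*}
 2\Re\scal{WPu}{Qu}&=2\Re\scal{(W-v)Pu}{Qu}\\
 &\leq\scal{(W-v)^2(Y-W)^{-1}Pu}{Pu}+\scal{(Y-W)Qu}{Qu}.
\end{align*}
Thus, as operators on $\sH$,
\begin{equation}\label{eq:decouple}
 W\leq PXP+QYQ.
\end{equation}
The restriction $T_Q$ of $T$ to $\ran Q$ satisfies the hypotheses of Proposition~\ref{prop:threshold}. The projection appearing there, for the potential $Y$, is
\[
 \Pi:=\car_{\{Y>cb\}}=\car_{\{\chi(Z)>R\}}.
\]
We have $Y\Pi=(1+\frac1a)vZ\Pi$, and hence
\begin{equation}\label{eq:Y}
 Y^r\Pi\leq e^gv^rZ^r\Pi.
\end{equation}

Let $\xi_1,\dots,\xi_m$ be an orthonormal basis of $\ran P$ diagonalizing $PXP$, with eigenvalues $x_j=\scal{X\xi_j}{\xi_j}$. If $F:\R\to\R$ is convex, then Jensen's inequality and~\eqref{eq:flat} give
\begin{equation}\label{eq:Jensen}
 \sum_jF(x_j)\leq\sum_j\scal{F(X)\xi_j}{\xi_j}=m\,\tau[F(X)].
\end{equation}

\emph{Step 3: Proof of (1).} Here $a=r=p$ and $p(X-c)_+=\varphi(W)_+$. By~\eqref{eq:decouple},
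\[
 K_W\leq PXP\oplus T_Q^{-\frac12}QYQ\,T_Q^{-\frac12}.
\]
We use the min-max principle, then apply~\eqref{eq:Jensen} to the first block, and Proposition~\ref{prop:threshold} and~\eqref{eq:Y} to the second. This gives
\[
 p\Tr(K_W-c)_+\leq m\,\tau[\varphi(W)_+]+e^4\nu\,\tau[W^p\Pi]\leq m\,\tau[\psi(W)]\leq m\,\tau[W^p].
\]
Together with~\eqref{eq:BS} this proves (1).

\emph{Step 4: Proof of (2).} By~\eqref{eq:decouple} and the min-max principle,
\begin{equation}\label{eq:two-blocks}
 \sum_j|\lambda_j^-(T-W)|^\gamma\leq\sum_j(x_j-1)_+^\gamma+\sum_j|\lambda_j^-(T_Q-QYQ)|^\gamma.
\end{equation}
Consider the convex function
\[
 F(x)=\Big(\frac\gamma p\Big)^\gamma\Big(1+\frac pg(x-v)\Big)_+^g.
\]
If $\gamma\geq1$, then $F(x)=(x-1)_+^\gamma$. If $\gamma<1$, then $F$ is the positive part of the tangent line at $x=v$ to the concave function $(x-1)^\gamma$. In both cases $(x-1)_+^\gamma\leq F(x)$. Since $pv=ag$, we have $F(X)=(\gamma/p)^\gamma\varphi(Z)_+^g$. Hence~\eqref{eq:Jensen} gives
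\begin{equation}\label{eq:P-block}
 \sum_j(x_j-1)_+^\gamma\leq m\Big(\frac\gamma p\Big)^\gamma\tau\big[\varphi(Z)_+^g\big].
\end{equation}

For $s>0$, we apply~\eqref{eq:BS} and Proposition~\ref{prop:threshold} to $T_Q$ and the potential $(Y-s)_+$. We obtain
\[
 N^-(T_Q+s-QYQ)\leq e^3\nu\,\tau\big[(Y-s)_+^p\Pi\big].
\]
Integrating against $\gamma s^{\gamma-1}ds$ and using~\eqref{eq:Y}, we get
\[
 \sum_j|\lambda_j^-(T_Q-QYQ)|^\gamma\leq e^{3+g}\nu\,\frac{\Gamma(\gamma+1)\Gamma(p+1)}{\Gamma(r+1)}\,v^r\,\tau[Z^r\Pi].
\]
Set $\sigma(x)=\Gamma(x+1)e^xx^{-x}$. The classical bounds $\log x<\Gamma'(x+1)/\Gamma(x+1)<\log(x+1)$ show that $\sigma$ is increasing and that $(\log\sigma)'\leq1$ on $[1,\infty)$. As $\sigma(1)=e$, we have $\sigma(\gamma)\leq e^g$. Therefore,
\[
 \frac{\Gamma(\gamma+1)\Gamma(p+1)}{\Gamma(r+1)}\,v^r=\Big(\frac\gamma p\Big)^\gamma\frac{\sigma(\gamma)\sigma(p)}{\sigma(r)}\leq\Big(\frac\gamma p\Big)^\gamma e^g.
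\]
By $(\mathrm H_{p,g})$, the last sum in~\eqref{eq:two-blocks} is thus at most $\frac m2(\gamma/p)^\gamma\tau[Z^r\Pi]$. Adding~\eqref{eq:P-block} gives the first inequality in~\eqref{eq:abstract-LT}.

\emph{Step 5: Proof of (3).} Since $\tau$ is faithful, the equality $\tau[\psi(Z)]=\tau[Z^r]$ forces $Z$ to be a projection $\pi$. Then $X=x_*(1-\pi)+v\pi$, where $x_*=v+\frac va(\varphi(0)-1)$. As $\varphi(0)<0$, the function $F$ vanishes near $x_*$, whereas $F(v)>0$. So $F$ is not affine on $[x_*,v]$.

Equality must also hold in~\eqref{eq:Jensen} for each $j$. It follows that the spectral measure of $X$ in the state $\xi_j$ is a point mass, that is, $\pi\xi_j\in\{0,\xi_j\}$. This proves (3).
\end{proof}

\section{Sharp Cwikel Estimates on NC Tori}\label{sec:Cwikel}
We now verify Condition $(\mathrm H_{p,g})$ for the powers of $\dot\Delta$ and deduce~\eqref{eq:intro-Cwikel}.

\subsection{Lattice points}
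There are $2n$ points of $\Z^n$ with $|k|^2=1$, and $2n(n-1)$ points with $|k|^2=2$. The next lemma shows that the second shell controls all the later ones.

\begin{lemma}\label{lem:lattice}
If $n\geq26$, then, for all $l\geq2$,
\[
 \#\{k\in\Z^n;\ 2\leq|k|^2\leq l\}\leq2n(n-1)\Big(\frac l2\Big)^{\frac n2}.
\]
\end{lemma}
\begin{proof}
We may assume that $l$ is an integer. For $l=2$ we have equality. Let $l\geq3$, and let $B(l)$ be the number of $k\in\Z^n$ with $|k|^2\leq l$. Since $e^7<1300\leq2n(n-1)$, it suffices to prove that $B(l)\leq e^7(l/2)^{n/2}$. Set $\vartheta(t)=\sum_{j\in\Z}e^{-tj^2}$. Then
\begin{equation}\label{eq:theta}
 B(l)\leq e^{tl}\vartheta(t)^n\qquad\forall t>0.
\end{equation}

Suppose that $3\leq l\leq13$, and choose $t$ so that $x:=e^{-t}=l/(2n)\leq\frac14$. Then
\[
 \vartheta(t)\leq1+2x+\frac{2x^4}{1-x}\leq e^{2x}.
\]
Hence $B(l)\leq e^{f(l,n)}(l/2)^{n/2}$, where
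\[
 f(l,n)=l\log\frac{2en}l-\frac n2\log\frac l2.
\]
We have $\partial_nf\leq\frac l{26}-\frac12\log\frac l2$. This bound is convex in $l$ and negative at $l=3$ and $l=13$, so $f(l,n)\leq f(l,26)$. The function $f(\cdot,26)$ is convex on $[3,13]$, since its second derivative is $(13-l)/l^2$. Finally, $f(3,26)<6.3$ and $f(13,26)<6.7$. Thus $f(l,n)<7$.

For $l\geq14$ we use the bound
\begin{equation}\label{eq:theta2}
 \vartheta(t)^2\leq1+\frac\pi t,\qquad t>0.
\end{equation}
If $t\geq\pi$, it follows from $\vartheta(t)^2\leq1+5e^{-t}$. Poisson's formula $\vartheta(t)^2=(\pi/t)\,\vartheta(\pi^2/t)^2$ extends it to $t<\pi$. Taking $t=n/(2l)$ in~\eqref{eq:theta}, we get $B(l)\leq e^{h(n)}(l/2)^{n/2}$, where
\[
 h(n)=\frac n2\log\Big(\frac e7+\frac{4\pi e}n\Big).
\]
The function $h$ is concave on $(0,\infty)$, with $h(26)<6.92$ and $h'(26)<-0.1$. Thus $h(n)<7$ for all $n\geq26$.
\end{proof}

\begin{proposition}\label{prop:H}
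If $p\geq2$, $g\geq1$ and $n\geq26g$, then $\dot\Delta^{n/2p}$ satisfies $(\mathrm H_{p,g})$ with $m=2n$.
\end{proposition}
\begin{proof}
The eigenvalues are $|k|^{n/p}$ with $k\neq0$. We take $b=2^{n/2p}$, so that $b^p=2^{n/2}\geq2^{13g}$. By Lemma~\ref{lem:lattice} we may take $\nu=2n(n-1)2^{-n/2}$. It remains to check that
\begin{equation}\label{eq:numerical}
 e^{3+2g}(n-1)2^{-\frac n2}\leq\frac12.
\end{equation}
As $g\leq n/26$, the left-hand side is at most $e^{3+n/13}(n-1)2^{-n/2}$. This decreases for $n\geq26$, and at $n=26$ it equals $25e^5/8192<0.46$.
\end{proof}

\subsection{Specific Cwikel estimates}

\begin{theorem}[Sharp Cwikel Estimates]\label{thm:Cwikel}
Let $n\geq26$ and $p\geq2$.
\begin{enumerate}
\item For all $x\in L_p(\T^n_\theta)$,
\[
 \big\|\Delta^{-\frac n{4p}}\lambda(x)\Delta^{-\frac n{4p}}\big\|_{\sL_{p,\infty}}\leq\big\|\Delta^{-\frac n{4p}}\lambda(x)\Delta^{-\frac n{4p}}\big\|'_{\sL_{p,\infty}}\leq(2n)^{\frac1p}\|x\|_{L_p}.
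\]
\item For all $x\in L_{2p}(\T^n_\theta)$,
\[
 \big\|\lambda(x)\Delta^{-\frac n{4p}}\big\|_{\sL_{2p,\infty}}\leq(2n)^{\frac1{2p}}\|x\|_{L_{2p}}.
\]
\end{enumerate}
All these inequalities are equalities for $x=1$.
\end{theorem}
\begin{proof}
Let $0\leq W\in L_\infty(\T^n_\theta)$ and $N\geq1$. By Theorem~\ref{thm:abstract} and Proposition~\ref{prop:H},
\[
 \sum_{j<N}\mu_j(K_W)\leq cN+\Tr(K_W-c)_+\leq\Big(1-\frac1p\Big)N+\frac{2n}p\,\tau[W^p].
\]
If $\tau[W^p]=N/(2n)$, then the right-hand side equals $N$. By homogeneity, we conclude that
\begin{equation}\label{eq:KyFan}
 \sum_{j<N}\mu_j(K_W)\leq(2n)^{\frac1p}N^{1-\frac1p}\|W\|_{L_p}.
\end{equation}
Fact (a) of Section~\ref{sec:NC} extends this to all $0\leq W\in L_p(\T^n_\theta)$. By fact (b) we have $\mu_j(A_x)^2=\mu_j(K_{x^*x})$, and so (2) follows.

Given $x\in L_p(\T^n_\theta)$, the polar decomposition gives $x=y^*z$ with $\|y\|_{L_{2p}}^2=\|z\|_{L_{2p}}^2=\|x\|_{L_p}$. Then $K_x=A_y^*A_z$. Horn's inequality and the Cauchy--Schwarz inequality give
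\[
 \sum_{j<N}\mu_j(K_x)\leq\sum_{j<N}\mu_j(A_y)\mu_j(A_z)\leq\Big(\sum_{j<N}\mu_j(K_{y^*y})\Big)^{\frac12}\Big(\sum_{j<N}\mu_j(K_{z^*z})\Big)^{\frac12}.
\]
Combining this with~\eqref{eq:KyFan} proves (1). For $x=1$ the first $2n$ singular values of both operators are equal to $1$, which gives the equalities.
\end{proof}

\section{Cwikel--Lieb--Rozenblum and Lieb--Thirring Inequalities}\label{sec:CLR}
We turn to fractional Schr\"odinger operators on $\T^n_\theta$. The matrix $\theta$ is arbitrary throughout.

\subsection{CLR inequalities}

\begin{theorem}[Sharp CLR Inequality]\label{thm:CLR}
Let $n\geq26$ and $p\geq2$. For all $V=V^*\in L_p(\T^n_\theta)$,
\[
 N^-\big(\Delta^{\frac n{2p}}+\lambda(V)\big)-1\leq N^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\leq2n\,\tau[V_-^p].
\]
The constant $2n$ is optimal for both counting functions.
\end{theorem}
\begin{proof}
The first inequality holds because $\dot L_2(\T^n_\theta)$ has codimension $1$. The second follows from~\eqref{eq:truncation}, Theorem~\ref{thm:abstract}(1) and Proposition~\ref{prop:H}. If $V=-(1+\epsilon)$ with $\epsilon>0$ small, then the first two members are equal to $2n$ and the third to $2n(1+\epsilon)^p$.
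\end{proof}

\begin{remark}\label{rmk:low}
Let $\theta=0$ and $p=n/2$ with $n\geq3$. Let $S_n$ be the sharp Euclidean Sobolev constant, so that $S_n^{n/2}=(n(n-2)/4)^{n/2}|\mathbb S^n|$. Take a concentrated, compactly supported near-extremal for the Sobolev inequality, and let $u$ be this function minus its mean value on $\T^n$. Testing with potentials proportional to $-|u|^{4/(n-2)}$ shows that the best constant for $\dot\Delta+\dot\lambda(V)$ is at least $(2\pi)^nS_n^{-n/2}$. For $n=3,4,5$ this is about $19.3$, $14.8$ and $11.6$, which exceeds $2n$. We do not know whether $2n$ is the best constant for $6\leq n\leq25$.
\end{remark}

Theorem~\ref{thm:abstract} can also be applied to the higher eigenspaces. This gives a sharp bound in every dimension.

\begin{theorem}[Sharp CLR Inequality; All Dimensions]\label{thm:all-n}
Let $n\geq2$ and $p>0$. There is $q_0<\infty$, depending only on $n$ and $p$, such that, for all $q\geq q_0$ and all $V=V^*\in L_q(\T^n_\theta)$,
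\[
 N^-\big(\Delta^{\frac n{2p}}+\lambda(V)\big)-1\leq N^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\leq\nu_0(n)\,\|V_-\|_{L_q}^p.
\]
The constant $\nu_0(n)$ is optimal.
\end{theorem}
\begin{proof}
Constant potentials show that the constant cannot be lowered. Set $T=\dot\Delta^{n/2p}$ and $\nu_0=\nu_0(n)$. Let $1=t_1<t_2<\cdots$ be the distinct eigenvalues of $T$, with multiplicities $m_1,m_2,\dots$, and set $t_0=0$. Let $N_T(t)$ be the number of eigenvalues in $(0,t]$.

We have $N_T(t)\leq\nu_0t^p$ for all $t\geq0$. Moreover, $t^{-p}N_T(t)$ converges as $t\to\infty$ to the volume of the unit ball of $\R^n$, which is less than $2n\leq\nu_0$. Hence we can fix $\delta>0$ and $i_0\geq1$ such that
\[
 N_T\big((1+\delta)y\big)\leq(\nu_0-\delta)y^p\qquad\forall y\geq t_{i_0}.
\]
Let $q\geq\max(p,2)$, and let $W\neq0$ be bounded and non-negative. Set $y=\|W\|_{L_q}$ and $N=N^-(T-W)$. By~\eqref{eq:truncation} it suffices to show that $N\leq\nu_0y^p$. Each largeness condition on $q$ below depends only on $n$ and $p$.

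Suppose that $y>t_{i_0}$, and set $t=(1+\delta)y$. The restriction of $T$ to $\ran\car_{(t,\infty)}(T)$ has at most $\nu_0t^{p-q}s^q$ eigenvalues in $(0,s]$ for every $s>0$. This subspace has codimension $N_T(t)$. By~\eqref{eq:BS} and Proposition~\ref{prop:threshold}, with exponent $q$,
\[
 N\leq N_T(t)+e^3\nu_0t^{p-q}y^q\leq\big(\nu_0-\delta+e^3\nu_0(1+\delta)^{p-q}\big)y^p.
\]
This is at most $\nu_0y^p$ if $q$ is large.

Suppose now that $t_{i-1}<y\leq t_i$ with $i\leq i_0$. Consider the restriction of $T/t_i$ to $\ran\car_{[t_i,\infty)}(T)$. If $q$ is large, it satisfies $(\mathrm H_{q,1})$ with
\[
 m=m_i,\qquad b=t_{i+1}/t_i>1,\qquad \nu=\nu_0t_i^pb^{p-q}.
\]
Applying Theorem~\ref{thm:abstract}(1) to $W/t_i$, we get
\[
 N\leq N_T(t_{i-1})+m_iz,\qquad z:=(y/t_i)^q\in(0,1].
\]
If $m_iz<1$, then $N\leq N_T(t_{i-1})\leq\nu_0y^p$, because $N$ is an integer. Otherwise,
\[
 1-z^{\frac pq}\leq\frac pq\log\frac1z\leq\frac pq\cdot\frac{1-z}z\leq\frac pq\,m_i(1-z).
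\]
For $q\geq pN_T(t_{i_0})$ it follows that
\[
 \nu_0y^p\geq N_T(t_i)\,z^{\frac pq}\geq N_T(t_i)-m_i(1-z)=N_T(t_{i-1})+m_iz\geq N.\qedhere
\]
\end{proof}

\begin{remark}
We have $\nu_0(2)=4$ (see~\cite[Section 6]{MP} for the upper bound). Thus, for large $q$, the sharp form of the two-dimensional inequality of~\cite{MP} is $N^-(\Delta+\lambda(V))\leq1+4\|V_-\|_{L_q}$.
\end{remark}

\subsection{Lieb--Thirring inequalities}

\begin{theorem}[Sharp LT Inequalities]\label{thm:LT}
Let $p\geq2$, $0<\gamma\leq p$ and $n\geq26\max(1,\gamma)$. For all $V=V^*\in L_{p+\gamma}(\T^n_\theta)$,
\[
 \sum_j\big|\lambda_j^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\big|^\gamma\leq2n\,\frac{\gamma^\gamma p^p}{(p+\gamma)^{p+\gamma}}\,\tau[V_-^{p+\gamma}].
\]
Equality holds if and only if $V\geq0$ or $V=-(1+\gamma/p)$.
\end{theorem}
\begin{proof}
Set $v=1+\gamma/p$. By Proposition~\ref{prop:H} we may apply~\eqref{eq:abstract-LT} to $W_l=\min(V_-,l)$. We let $l\to\infty$, using~\eqref{eq:truncation} on the left and dominated convergence for the spectral distribution of $V_-$ on the right. This gives
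\[
 \sum_j\big|\lambda_j^-\big(\dot\Delta^{\frac n{2p}}+\dot\lambda(V)\big)\big|^\gamma\leq2n\Big(\frac\gamma p\Big)^\gamma\tau\big[\psi(V_-/v)\big]\leq2n\,\frac{\gamma^\gamma p^p}{(p+\gamma)^{p+\gamma}}\,\tau[V_-^{p+\gamma}].
\]
For $V\geq0$ both sides vanish. For $V=-v$, the eigenvalue $-\gamma/p$ has multiplicity $2n$, so equality holds.

Conversely, suppose that equality holds. Then $V_-/v$ is a projection $\pi$, and in particular it is bounded. By~\eqref{eq:truncation}, equality holds throughout~\eqref{eq:abstract-LT} for $W=V_-$. Theorem~\ref{thm:abstract}(3) shows that $\pi U_1$ and $\pi U_1^{-1}$ lie in the span of the $U^k$ with $|k|=1$.

Let $\epsilon_1=(1,0,\dots,0)$. If the $k$-th Fourier coefficient of $\pi$ is non-zero, then $|k+\epsilon_1|=|k-\epsilon_1|=1$, and so $k=0$. Thus $\pi=0$ or $\pi=1$. In the first case $V\geq0$. In the second case $V_+=0$, and hence $V=-v$.
\end{proof}

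For $p=n/2$, Theorems~\ref{thm:Cwikel} and~\ref{thm:LT} give two sharp inequalities for orthonormal families. The first is the analogue of the inequality in~\cite{Ru}, and the second is the Sobolev inequality of~\cite{MP}. We denote by $\dot W_2^1(\T^n_\theta)$ the domain of $\dot\Delta^{1/2}$. For $u$ in this space, $\tau[|\nabla u|^2]=\|\Delta^{1/2}u\|_{L_2}^2$.

\begin{theorem}[Sharp Sobolev Inequalities]\label{thm:Sobolev}
Let $n\geq26$, let $u_1,\dots,u_N\in\dot W_2^1(\T^n_\theta)$, and set $\rho=\sum_j|u_j|^2$.
\begin{enumerate}
\item If the $\Delta^{1/2}u_j$ are orthonormal in $L_2(\T^n_\theta)$, then
\[
 \tau\big[\rho^{\frac n{n-2}}\big]\leq(2n)^{\frac2{n-2}}N.
\]
\item If the $u_j$ are orthonormal in $L_2(\T^n_\theta)$, then
\[
 \sum_j\tau\big[|\nabla u_j|^2\big]\geq(2n)^{-\frac2n}\,\tau\big[\rho^{\frac{n+2}n}\big].
\]
\end{enumerate}
Both are equalities for the family $U_1^{\pm1},\dots,U_n^{\pm1}$.
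\end{theorem}
\begin{proof}
The map $u\mapsto u^*$ is anti-unitary and commutes with $\Delta$. We may therefore work with $\rho=\sum_ju_ju_j^*$, which satisfies $\sum_j\tau[u_j^*Wu_j]=\tau[W\rho]$. Set $p=n/2$.

In case (1), the variational principle for sums of eigenvalues and~\eqref{eq:KyFan} give, for all bounded $W\geq0$,
\[
 \tau[W\rho]\leq\sum_{j<N}\mu_j(K_W)\leq(2n)^{\frac1p}N^{1-\frac1p}\|W\|_{L_p}.
\]
The claim follows by duality.

In case (2), applying (1) to a multiple of each $u_j$ shows that $\rho\in L_{n/(n-2)}(\T^n_\theta)$. Hence $W:=(1+\frac1p)(\rho/2n)^{1/p}$ belongs to $L_{p+1}(\T^n_\theta)$. The variational principle and Theorem~\ref{thm:LT} with $\gamma=1$ give
\[
 \sum_j\tau\big[|\nabla u_j|^2\big]\geq\tau[W\rho]-\frac{2n\,p^p}{(p+1)^{p+1}}\,\tau[W^{p+1}]=(2n)^{-\frac1p}\,\tau\big[\rho^{1+\frac1p}\big].
\]
For the family $U_j^{\pm1}$ we have $N=2n$, $\rho=2n$ and $\sum_j\tau[|\nabla u_j|^2]=2n$. This gives both equalities.
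\end{proof}

\begin{remark}
Theorem~\ref{thm:abstract} also gives the best constants on the round sphere $\mathbb S^n$, with $\tau$ the normalized integral. Let $p=n/2$, $g=\max(1,\gamma)$ and $n\geq26g$. The operator $T=\dot\Delta/n$ is flat by rotation invariance. Its eigenvalues are $t_l=l(l+n-1)/n$ with $l\geq1$. Thus $m=n+1$, and $b=t_2$ satisfies $b^p\geq\frac32\cdot2^{n/2}$.

There are at most $2\binom{l+n}n$ eigenvalues in $(0,t_l]$. The ratio $\binom{l+n}n/t_l^p$ decreases with $l$, because, for $l\geq2$,
\[
 \log\frac{l+n}l\leq\frac n2\Big(\frac1l+\frac1{l+n}\Big)\leq\frac n2\log\frac{t_l}{t_{l-1}}.
\]
So we may take $\nu/m=(n+2)b^{-p}\leq(n-1)2^{-n/2}$, and $(\mathrm H_{p,g})$ follows from~\eqref{eq:numerical}. We obtain
\[
 \sum_j\big|\lambda_j^-\big(\dot\Delta+\dot\lambda(V)\big)\big|^\gamma\leq\frac{n+1}{n^{n/2}}\cdot\frac{\gamma^\gamma p^p}{(p+\gamma)^{p+\gamma}}\,\tau[V_-^{p+\gamma}].
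\]
This includes $\gamma=0$, where the left-hand side is $N^-(\dot\Delta+\dot\lambda(V))$ and $0^0=1$. Constant potentials again show that the constant is optimal.
\end{remark}

\end{document}
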